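\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Optimal Energy and Task Allocation for Wireless Powered Mobile Edge Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the single-user wireless powered mobile edge computing (MEC) system of Wang, Xu, and Cui, in which the energy spent by an energy transmitter is minimized under energy and task causality constraints. Their main result is that energy should be sent at slots with record channel gains, and that tasks should follow a staircase water-filling rule whose level rises only when the task buffer is empty. We give a short, self-contained proof. For each slot, we take the lowest constant computation level that would leave the buffer empty after that slot. The optimal levels are the backward running minima of these numbers. One line shows that the resulting schedule is feasible and empties the buffer at every rise, and summation by parts shows that it is optimal. The proof needs no duality theorem, no Karush--Kuhn--Tucker (KKT) conditions, and no exchange argument. The correctness of the forward-search algorithms and the results for static channels follow as corollaries.
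\end{abstract}

\section{Introduction}
In wireless powered mobile edge computing (MEC), an energy transmitter (ET) charges a user over the air. The user spends this energy on computing its tasks locally or on offloading them to an access point (AP). When channels and task arrivals vary over time, the slots are coupled in two ways: energy cannot be spent before it is harvested, and a task cannot be executed before it arrives.

Wang, Xu, and Cui \cite{WXC} found the offline policy that minimizes the ET's energy under both constraints. Their main result consists of the energy allocation \cite[Theorem 2]{WXC}, the task allocation and its staircase structure \cite[Theorem 3, Proposition 2]{WXC}, and a forward search that computes it \cite[Algorithm 2]{WXC}. The first part is proved by two exchange arguments, using the causality dominating slots of Zhou, Ho, and Zhang \cite{ZHZ}. The second uses strong duality and a KKT system with three multipliers per slot. For the third, the reader is referred to the analysis of staircase water-filling by Ho and Zhang \cite{HZ}. Static channels receive a separate KKT analysis.

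The task allocation is a separable convex program with ascending constraints, a class that goes back to Modigliani and Hohn \cite{MH}. The usual constructive treatments find one block of constant level at a time. They must then show that the blocks fit together, and they certify the result by KKT conditions \cite{PS,DSP}, by polymatroid theory \cite{AS}, or by Lagrangian sufficiency \cite{CGZ}.

In this paper, we define all the levels directly, so that no blocks have to be found or joined. The argument has three parts.
\begin{itemize}
\item First, one identity gives the optimal energy allocation for any task allocation. It also describes all optimal energy allocations, including when channel gains are tied (Theorem~\ref{th.energy}).
\item Next, a queue recursion gives the optimal computation levels. Task causality, task completion, and the emptying of the buffer at each rise all follow from the single line \eqref{eq.key}. A second identity gives optimality and uniqueness (Theorem~\ref{th.task}).
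\item Finally, we deduce the correctness of the forward search (Proposition~\ref{pr.search}) and the static-channel results \cite[Lemma 1, Theorem 1, Proposition 1, Algorithm 1]{WXC} (Proposition~\ref{pr.static}).
\end{itemize}
The only tools are minimization in one variable, the intermediate value theorem, and summation by parts.

Several ingredients come from earlier work. The queue recursion is Lindley's \cite{Lindley}. Certifying a schedule by prices that change only when a store is at a boundary is the standard Lagrangian sufficiency argument; see, e.g., \cite{CGZ}. Closest to our construction are the dynamic programs of Johnson \cite{Johnson} and Kolmogorov, Pock, and Rolinek \cite{KPR} for total variation, and of Rote \cite{Rote} for isotonic regression. Indeed, our forward and backward passes are a one-sided form of \cite[Algorithm 2]{KPR}, applied to the Lagrange dual of the task allocation problem. A related two-pass method for quadratic costs is derived in \cite{SHG} from monotonicity lemmas for the optimizers of subproblems. We therefore claim neither a new policy nor a new algorithm; the contribution is the proof. To obtain the result of \cite{WXC} from those dynamic programs, one would form the dual, prove the recursion for its value functions, differentiate them, and recover the primal solution. We observe that the recursion, evaluated at the next slot's level, is the actual backlog of the schedule, and this makes all four steps unnecessary.

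Section II fixes the model. Section III contains the proof for time-varying channels, Section IV specializes it to static channels, and Section V concludes.

{\em Notation:} We write $[x]^+\triangleq\max(x,0)$ and ${\cal N}\triangleq\{1,\ldots,N\}$. Empty sums are zero.

\section{System Model and Problem Formulation}
\subsection{Task Execution and Energy Transfer}
We use the model of \cite{WXC}. There are $N$ slots of length $\tau$. At the start of slot $i$, the user receives $A_i\geq0$ task input-bits. Computing $\ell\geq0$ bits locally and offloading $d\geq0$ bits in this slot costs the user the energy
\begin{equation}\label{eq.E}
E_i(\ell,d)\triangleq\frac{\zeta C^3\ell^3}{\tau^2}+\frac{\tau\sigma^2}{g_i}\Big(2^{\frac{d}{\tau B}}-1\Big).
\end{equation}
Here $\zeta$ is the capacitance coefficient, $C$ the number of CPU cycles per bit, $\sigma^2$ the noise power, $B$ the bandwidth, and $g_i$ the offloading channel power gain. If the ET transmits with power $p_i\geq0$, the user harvests $\tau\eta h_ip_i$, where $\eta$ is the conversion efficiency and $h_i$ is the channel power gain after beamforming. All of $\tau,\zeta,C,\sigma^2,B,\eta,g_i,h_i$ are positive, as the formulas of \cite{WXC} also require.

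\subsection{Problem Formulation}
Under a policy $\{p_i,\ell_i,d_i\}$, the contents of the task buffer and of the battery after slot $i$ are
\begin{equation}\label{eq.RS}
R_i\triangleq\sum_{j=1}^i(A_j-\ell_j-d_j),\qquad
S_i\triangleq\sum_{j=1}^i\big(\tau\eta h_jp_j-E_j(\ell_j,d_j)\big),
\end{equation}
so that $R_0=S_0=0$. With all gains and arrivals known in advance, the problem of \cite{WXC} reads
\begin{align*}
({\cal P}1):~\min_{\{p_i,\ell_i,d_i\geq0\}}~\sum_{i=1}^N\tau p_i
\qquad{\rm s.t.}\quad S_i\geq0,~R_i\geq0,~\forall i\in{\cal N},\quad R_N=0.
\end{align*}
The three constraints express energy causality, task causality, and task completion, respectively.

\section{Optimal Energy and Task Allocation Under Time-Varying Channels}
In this section, the gains $\{h_i\}$ and $\{g_i\}$ are arbitrary. We first eliminate the powers, then solve for the tasks, and finally justify the forward search.

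\subsection{Obtaining the Optimal Energy Allocation}
A slot $i$ is a {\em causality dominating slot} (CDS) if $h_i>h_j$ for all $j<i$. Let $1=\phi_1<\cdots<\phi_K$ be the CDSs, put $\phi_{K+1}\triangleq N+1$, and define
\begin{equation*}
h_i'\triangleq\max_{j\leq i}h_j,\qquad c_i\triangleq\frac{1}{\eta h_i'},\qquad c_{N+1}\triangleq0.
\end{equation*}
Thus $h_i'=h_{\phi_k}$ for $\phi_k\leq i<\phi_{k+1}$. Also $c_i\geq c_{i+1}$, with strict inequality exactly at the slots $i=\phi_{k+1}-1$.

\begin{theorem}\label{th.energy}
Fix any task allocation $\{\ell_i,d_i\}$, and let $e_i\triangleq E_i(\ell_i,d_i)$. The least value of $\sum_i\tau p_i$ under energy causality is $\sum_ic_ie_i$. It is attained by
\begin{equation}\label{eq.p}
p_{\phi_k}=\frac{1}{\tau\eta h_{\phi_k}}\sum_{j=\phi_k}^{\phi_{k+1}-1}e_j\quad(1\leq k\leq K),\qquad p_i=0~\text{ at all other slots}.
\end{equation}
An energy-causal allocation is optimal if and only if $p_i=0$ whenever $h_i<h_i'$, and $S_{\phi_{k+1}-1}=0$ for $1\leq k\leq K$.
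\end{theorem}
\begin{IEEEproof}
By \eqref{eq.RS}, we have $c_i(S_i-S_{i-1})=(h_i/h_i')\tau p_i-c_ie_i$. Summing by parts gives
\begin{equation}\label{eq.gap1}
\sum_{i=1}^N\tau p_i-\sum_{i=1}^Nc_ie_i=\sum_{i=1}^N\Big(1-\frac{h_i}{h_i'}\Big)\tau p_i+\sum_{i=1}^N(c_i-c_{i+1})S_i.
\end{equation}
Under energy causality, all terms on the right are nonnegative, and they vanish exactly under the two stated conditions. The allocation \eqref{eq.p} delivers at slot $\phi_k$ precisely the energy spent in slots $\phi_k,\ldots,\phi_{k+1}-1$. Hence it is energy-causal and meets both conditions.
\end{IEEEproof}

\begin{remark}
The two conditions force \eqref{eq.p} unless $h_i=h_i'$ at some slot that is not a CDS. With such ties there can be other optimal energy allocations, as in Section IV.
\end{remark}

\subsection{Obtaining the Optimal Task Allocation}
By Theorem~\ref{th.energy}, it remains to solve
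\begin{align*}
({\cal P}1.1):~\min_{\{\ell_i,d_i\geq0\}}~\sum_{i=1}^Nc_iE_i(\ell_i,d_i)
\qquad{\rm s.t.}\quad R_i\geq0,~\forall i\in{\cal N},\quad R_N=0.
\end{align*}
For a {\em computation level} $w\geq0$, let $L_i(\ell,d;w)\triangleq c_iE_i(\ell,d)-w(\ell+d)$, and put $\kappa_i\triangleq\frac{\sigma^2\ln2}{B\eta h_i'g_i}$. This is a function of $\ell$ plus a function of $d$, with strictly increasing derivatives $3c_i\zeta C^3\ell^2/\tau^2-w$ and $\kappa_i2^{d/(\tau B)}-w$. Its unique minimizer over $\ell,d\geq0$ is therefore
\begin{equation}\label{eq.resp}
\hat\ell_i(w)\triangleq\tau\sqrt{\frac{\eta h_i'w}{3\zeta C^3}},\qquad
\hat d_i(w)\triangleq\tau B\log_2\max\Big(\frac{w}{\kappa_i},1\Big).
\end{equation}
The total $x_i(w)\triangleq\hat\ell_i(w)+\hat d_i(w)$ is continuous and increases strictly from $0$ to $\infty$.

Suppose that the user keeps one level $w$ throughout, executing $x_i(w)$ bits in slot $i$, or all the waiting bits if there are fewer. Its backlog $Q_i(w)$ after slot $i$ is given by
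\begin{equation}\label{eq.Q}
Q_0(w)\triangleq0,\qquad F_i(w)\triangleq Q_{i-1}(w)+A_i-x_i(w),\qquad Q_i(w)\triangleq[F_i(w)]^+.
\end{equation}
By induction, each $Q_i$ is continuous and nonincreasing. So $F_i$ is continuous and decreases strictly from $F_i(0)\geq0$ to $-\infty$, and it has a unique zero $\theta_i\geq0$. With the convention $Q_i(\infty)\triangleq0$, it follows that
\begin{equation}\label{eq.clip}
Q_i(w)=F_i\big(\min(w,\theta_i)\big),\qquad0\leq w\leq\infty.
\end{equation}
We define the levels by
\begin{equation}\label{eq.omega}
\omega_{N+1}\triangleq\infty,\qquad\omega_i\triangleq\min(\omega_{i+1},\theta_i)=\min_{i\leq n\leq N}\theta_n,
\end{equation}
and call $i\in{\cal N}$ a {\em transition slot} if $\omega_i<\omega_{i+1}$. In particular, $N$ is a transition slot.

\begin{theorem}\label{th.task}
Problem $({\cal P}1.1)$ has the unique optimal solution
\begin{equation}\label{eq.opt}
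\ell_i^*=\hat\ell_i(\omega_i),\qquad d_i^*=\hat d_i(\omega_i),\qquad\forall i\in{\cal N}.
\end{equation}
This solution has the following properties.
\begin{itemize}
\item[a)] $0\leq\omega_1\leq\cdots\leq\omega_N$ and $\ell_1^*\leq\cdots\leq\ell_N^*$.
\item[b)] $d_i^*>0$ if and only if $\omega_i>\kappa_i$.
\item[c)] Its backlog $R_i^*$ is zero at every transition slot $i$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Define $\{\ell_i^*,d_i^*\}$ by \eqref{eq.opt}. Properties a) and b) are read off from \eqref{eq.resp} and \eqref{eq.omega}, since $h_i'$ is nondecreasing.

For feasibility, put $w=\omega_{i+1}$ in \eqref{eq.clip}:
\begin{equation}\label{eq.key}
Q_i(\omega_{i+1})=F_i(\omega_i)=Q_{i-1}(\omega_i)+A_i-\ell_i^*-d_i^*.
\end{equation}
Since $Q_0=0$, this says that $R_i^*=Q_i(\omega_{i+1})$, which is nonnegative. At a transition slot we have $\omega_i=\theta_i$, so $R_i^*=F_i(\theta_i)=0$. This proves c), and in particular $R_N^*=0$.

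For optimality, take any feasible $\{\ell_i,d_i\}$ and let $D_i\triangleq R_i-R_i^*$. Then $D_0=D_N=0$ and $(\ell_i+d_i)-(\ell_i^*+d_i^*)=D_{i-1}-D_i$. Summing by parts gives
\begin{align}
\sum_{i=1}^Nc_i\big(E_i(\ell_i,d_i)-E_i(\ell_i^*,d_i^*)\big)
={}&\sum_{i=1}^N\big(L_i(\ell_i,d_i;\omega_i)-L_i(\ell_i^*,d_i^*;\omega_i)\big)\notag\\
&+\sum_{i=1}^{N-1}(\omega_{i+1}-\omega_i)D_i.\label{eq.gap2}
\end{align}
Only transition slots contribute to the last sum, and there $D_i=R_i\geq0$ by c). The first sum on the right is positive unless the two allocations coincide, because $(\ell_i^*,d_i^*)$ is the unique minimizer of $L_i(\cdot,\cdot\,;\omega_i)$.
\end{IEEEproof}

Problem $({\cal P}1)$ is now solved. Its optimal solutions are exactly the task allocation \eqref{eq.opt} combined with any energy allocation that is optimal for it in Theorem~\ref{th.energy}, such as \eqref{eq.p}.

\begin{remark}
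In \cite[Theorem 3]{WXC}, the levels are written as $w_i=-\sum_{j\geq i}\lambda_j$, where $\lambda_1,\ldots,\lambda_{N-1}\geq0$ and $\lambda_N\in\mathbb{R}$ are optimal multipliers of the task constraints. That form also follows. The Lagrangian is
\begin{equation*}
\sum_{i=1}^N\big(c_iE_i(\ell_i,d_i)-\lambda_iR_i\big)=\sum_{i=1}^N\big(L_i(\ell_i,d_i;w_i)+w_iA_i\big).
\end{equation*}
For $w_i=\omega_i$, its minimum over $\ell_i,d_i\geq0$ is attained at \eqref{eq.opt} and equals the optimal value by c). So these multipliers are optimal. For any optimal multipliers, the minimum is then the optimal value, while the Lagrangian at \eqref{eq.opt} is at most that value. Hence \eqref{eq.opt} is its minimizer, which gives $[w_i]^+=\omega_i$ and $\lambda_iR_i^*=0$ for all $i$.
\end{remark}

\subsection{Obtaining the Transition Slots by Forward Search}
The levels are already determined by \eqref{eq.Q} and \eqref{eq.omega}. We now check that the search of \cite{WXC} finds the same ones. For $0\leq m<n\leq N$, let $W(m,n)$ be the unique $w\geq0$ with
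\begin{equation}\label{eq.W}
\sum_{j=m+1}^nx_j(w)=\sum_{j=m+1}^nA_j.
\end{equation}
Since \eqref{eq.resp} minimizes each $L_j$, running slots $m+1,\ldots,n$ at this level is the unique cheapest way to execute their arrivals within them when causality is ignored. Starting from an empty buffer, this block respects task causality if and only if $W(m,n)\leq W(m,r)$ for all $m<r\leq n$. In that case, we call $n$ {\em admissible} for $m$.

The search \cite[Algorithm 2]{WXC} starts from $m=0$. It picks the largest admissible $n$, assigns the level $W(m,n)$ to slots $m+1,\ldots,n$, and repeats with $m\gets n$ until $m=N$.

\begin{proposition}\label{pr.search}
The search returns \eqref{eq.opt}, and the slots it picks are exactly the transition slots. It also returns \eqref{eq.opt} if, at each step, $n$ is instead any minimizer of $W(m,\cdot)$.
\end{proposition}
\begin{IEEEproof}
Suppose that $m<N$ and $R_m^*=0$, as holds at the start. Let $t$ be the first transition slot after $m$. For every $n>m$,
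\begin{equation*}
\sum_{j=m+1}^nx_j(\omega_{m+1})\leq\sum_{j=m+1}^nx_j(\omega_j)=\sum_{j=m+1}^nA_j-R_n^*\leq\sum_{j=m+1}^nA_j.
\end{equation*}
Hence $W(m,n)\geq\omega_{m+1}$, with equality if and only if $n\leq t$ and $R_n^*=0$. Equality holds at $n=t$ and fails for $n>t$, so $t$ is the largest admissible slot. Under either rule, the chosen $n$ therefore has $W(m,n)=\omega_{m+1}=\cdots=\omega_n$ and $R_n^*=0$, and the argument repeats from $n$.
\end{IEEEproof}

\section{Optimal Energy and Task Allocation Under Static Channels}
In this section, $h_i=h$ and $g_i=g$ for all $i\in{\cal N}$. Then $h_i'=h$, slot $1$ is the only CDS, and the functions $E_i,\hat\ell_i,\hat d_i,x_i$ do not depend on $i$, so we drop their subscripts. Theorem~\ref{th.task} already gives the closed form of the task allocation and the emptying of the buffer at transition slots. The remaining statements of \cite{WXC} are as follows.

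\begin{proposition}\label{pr.static}
Under static channels, the following hold.
\begin{itemize}
\item[a)] Both $\{\ell_i^*\}$ and $\{d_i^*\}$ are nondecreasing.
\item[b)] The forward search returns \eqref{eq.opt} if each step picks any $n>m$ that minimizes the average $\frac{1}{n-m}\sum_{j=m+1}^nA_j$. Each of the slots $m+1,\ldots,n$ then executes this average number of bits.
\item[c)] An energy-causal allocation is optimal for \eqref{eq.opt} if and only if $S_N=0$. In particular, the constant power $p_i=\frac{1}{\tau\eta hN}\sum_{j=1}^NE(\ell_j^*,d_j^*)$ is optimal.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
Part a) holds because $\hat\ell$, $\hat d$, and $\{\omega_i\}$ are nondecreasing. By \eqref{eq.W}, the average in b) equals $x(W(m,n))$, so b) is the second rule in Proposition~\ref{pr.search}. The criterion in c) is Theorem~\ref{th.energy} with $K=1$. Finally, $E(\ell_i^*,d_i^*)$ is nondecreasing by a), so its average over the first $i$ slots is at most its average over all slots. The constant power thus gives $S_i\geq0$ for all $i$, and $S_N=0$.
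\end{IEEEproof}

\begin{example}
Let the arrivals be $(4,0,5,1,6)$, and measure each level $w$ by the number of bits $u=x(w)$. Then $F_1=4-u$, $F_2=[4-u]^+-u$, and so on, and the zeros of $F_1,\ldots,F_5$ are $(4,2,5,3,6)$. Their backward running minima $(2,2,3,3,6)$ are the optimal numbers of executed bits. The backlogs are $(2,0,2,0,0)$, which vanish at the transition slots $2$, $4$, and $5$.
\end{example}

\section{Concluding Remark}
This paper gave an elementary proof of the optimal offline policy of \cite{WXC}. The policy is determined by two running extrema: the forward maximum of the gains $h_i$ prices the energy, and the backward minimum of the zeros $\theta_i$ prices the tasks. Equation \eqref{eq.key} shows that the resulting schedule is feasible, and \eqref{eq.gap1} and \eqref{eq.gap2} write the excess cost of any other feasible policy as a sum of nonnegative terms.

\end{document}
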